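# Borel Summation of the Effective Diffusivity in a non-Gaussian Random Gradient Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutral, polarizable molecule diffusing in a frozen Gaussian electric field feels a drift that is quadratic in the field. Its effective diffusivity has been calculated to four loops and estimated by approximate renormalization group methods. We prove that the full loop expansion determines it exactly, in every dimension. The Borel transform of the series is holomorphic in a strip about the real axis, and at weak coupling the Borel sum equals the effective diffusivity.

We also prove that the diffusivity is analytic in the coupling for $0<|\lambda|<1$, and that one explicit summation formula gives it throughout this range. The range includes every coupling of the physical sign below the dynamical transition.

## 1 Introduction

Apart from a few soluble cases in one and two dimensions, the effective diffusivity in a random potential has to be estimated from a weak disorder expansion or an approximate resummation of it [1]. Drummond, Horgan and da Silva Santos [2] carried the expansion to four loops for a polarizable molecule in a Gaussian electric field. They found agreement with simulation for couplings up to about $0.7$, and left open the construction of a scheme valid at larger disorder. Touya and Dean [3] argued that the motion becomes subdiffusive at coupling $1$, and solved the one-dimensional problem. Dean and Touya [4] gave a renormalization group approximation in higher dimensions, and Touya, Dean and Sire [5] allowed the dipole a finite relaxation time.

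For a bounded potential the diffusivity is holomorphic near zero coupling, by the analytic properties of the effective conductivity [6]. That argument fails for an unbounded potential. Rare regions of strong field might then contribute terms such as $e^{-c/|\lambda|}$ which no resummation of the series could recover. The rigorous results known to us, such as those on log-normal media [7] and on regularity in the density of inclusions [8], do not address this possibility. We show that it does not occur.

The molecule moves in $\mathbb R^d$ according to
$$\dot{\bf x}=\lambda_0\nabla\psi({\bf x})+{\bf w}(t),\qquad \psi=\tfrac12|\nabla\phi|^2,$$
where $\langle w_i(t)w_j(t')\rangle=2\kappa_0\delta_{ij}\delta(t-t')$. The potential $\phi$ is the convolution of white noise with a real radial Schwartz function $g$, normalized so that $\langle\partial_i\phi\,\partial_j\phi\rangle=\delta_{ij}$. The case treated in [2] is $d=3$ with $g\propto e^{-{\bf x}^2}$.

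Put $\lambda=\lambda_0/\kappa_0$ and $a=e^{\lambda\psi}$. The equilibrium density $a$ has a finite mean, $(1-\lambda)^{-d/2}$, exactly when $\lambda<1$. In that range we take the effective diffusivity to be given by the standard variational formula for reversible motion [9],
$$\kappa(\lambda)\equiv\frac{\kappa_e}{\kappa_0}=(1-\lambda)^{d/2}\sigma(\lambda),\qquad \sigma(\lambda)=\inf_\chi\big\langle a\,|{\bf n}+\nabla\chi|^2\big\rangle. \tag{1}$$
Here ${\bf n}$ is a unit vector and $\chi$ runs over bounded stationary fields with bounded gradient. Let $\sum K_n\lambda^n$ be the loop expansion of $\kappa$, and let
$$B(t)=\sum_{n\ge0}\frac{K_n}{n!}\,t^n .$$

**Theorem.** *For every $d\ge1$ the following hold.*

*(i) The series for $B$ converges near $0$, and $B$ extends holomorphically to a strip $|{\rm Im}\,t|<c$.*

*(ii) There is $\lambda_*>0$ such that, for real $|\lambda|<\lambda_*$,*
$$\kappa(\lambda)=\int_0^\infty e^{-t}B(\lambda t)\,dt, \tag{2}$$
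*and the integral converges absolutely.*

*(iii) The function $\kappa$ is real analytic on $0<|\lambda|<1$, and for every $\lambda\in(-1,1)$*
$$\kappa(\lambda)=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-t}\,t^{-\varepsilon t}\,B(\lambda t)\,dt. \tag{3}$$

In one dimension $\kappa=\sqrt{1-\lambda^2}$ [3], so the interval in (iii) cannot be enlarged in general.

We prove the theorem by giving the field a complex variance. A complex conductivity with positive real part has an effective conductivity with positive real part [6]. The main step is to show that this positivity survives the complex Gaussian average, uniformly in the volume.

Several ingredients are borrowed. The induction is modelled on Dobrushin's proof of zero-freeness for polymer gases and on the Lovász local lemma [10]. Cluster expansions at complex coupling are a classical route to Borel summability [11]. That a complex weight can act as a positive one on holomorphic functions is known from work on the sign problem [12]. The factor $t^{-\varepsilon t}$ is Lindelöf's [13].

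## 2 Perturbation Theory

Let $\Gamma$ be the orthogonal projection onto gradients of stationary fields. Its symbol is $k_ik_j/{\bf k}^2$, and it annihilates constants. Solve
$$\mathcal E={\bf n}-\Gamma(a-1)\mathcal E$$
as a formal series in $\lambda$ and put $\mathcal J=a\mathcal E$, so that $\Gamma\mathcal J=0$. The loop expansion is
$$\sum_nK_n\lambda^n=(1-\lambda)^{d/2}\langle{\bf n}\cdot\mathcal J\rangle. \tag{4}$$
This is the usual rewriting of the self-energy expansion as a conductivity problem [1, 4]. The coefficient $K_n$ collects the $n$-loop diagrams.

We first check that (4) is asymptotic to $\kappa$. Let $\mathcal E_l$ and $\mathcal J_l$ be the truncations at order $\lambda^l$. Translations preserve each Wiener chaos, and therefore so does $\Gamma$. Hence every coefficient lies in a finite sum of chaoses, on which all $L^p$ norms with $p<\infty$ are equivalent [14]. It follows that $a\mathcal E_l-\mathcal J_l=O(\lambda^{l+1})$ in $L^4$.

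The field $\mathcal E_l-{\bf n}$ is an $L^4$ limit of gradients admissible in (1). To see this, replace $(-\nabla^2)^{-1}$ in $\Gamma$ by a massive propagator, then truncate and mollify the resulting potential. Using also $a|X|^2\ge2\mathcal J_l\cdot X-a^{-1}|\mathcal J_l|^2$, we obtain
$$2\langle{\bf n}\cdot\mathcal J_l\rangle-\langle a^{-1}|\mathcal J_l|^2\rangle\le\sigma\le\langle a|\mathcal E_l|^2\rangle .$$
Since $\langle\mathcal J_l\cdot\mathcal E_l\rangle=\langle{\bf n}\cdot\mathcal J_l\rangle$, both bounds equal $\langle{\bf n}\cdot\mathcal J_l\rangle+O(\lambda^{l+1})$. Thus
$$\kappa(\lambda)=\sum_{n\le l}K_n\lambda^n+O(\lambda^{l+1})\qquad\text{for every }l. \tag{5}$$

For comparison with [2] we record the first coefficients, which are not needed later. Wick's theorem gives $K_0=1$, $K_1=0$, $K_2=-\frac12$ and
$$K_3=-\frac1d\,{\rm E}\big[({\bf p\cdot q})({\bf q\cdot t})({\bf t\cdot p})\sin^2\vartheta\big].$$
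Here ${\bf p},{\bf q},{\bf t}$ are independent wavevectors drawn from the spectrum of $\phi$, and $\vartheta$ is an angle of the triangle with these vertices. The three-loop integral of [2] reduces to the same average on symmetrizing over the vertices.

For the spectrum of [2], write the squared sides as $S\,[1-\varrho\cos(\varphi+2\pi i/3)]$, $i=0,1,2$. Then $S$ is $\chi^2_6$, the point $(\varrho,\varphi)$ is uniform on the unit disc, and the centroid is Gaussian with variance $\frac13$ per component, all independently. Averaging over $S$ and the centroid replaces the triple product by $\frac13+\frac{16}3\varrho^2+\frac{40}9\varrho^3\cos3\varphi$. The mean of $\sin^2\vartheta$ over the vertices is $3(1-\varrho^2)/(4-3\varrho^2-\varrho^3\cos3\varphi)$. Integrating over $\varphi$ and setting $x=\varrho^2$ gives
$$K_3=\frac{20}9-\int_0^1\frac{\sqrt{1-x}\,(\frac{163}9-8x)}{4-x}\,dx=\frac{74}3-\frac{125\pi}{9\sqrt3}\approx-0.52499 .$$
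This slightly corrects the value $-0.530375$ obtained in [2] by numerical integration.

## 3 Continuation to Complex Variance

Write $\lambda=s/z$, where $s\in[-1,1]$ and $1/z$ is the variance of the field. This section and the next prove the following statement.

**Proposition.** *Let $0<\delta\le1$. There are $R>2$, $y_0>0$ and $0<c_*<1$ with the following properties. Put*
$$\mathcal Z=\{z:\ {\rm Re}\,z>1+\delta,\ \text{ and }\ |z|>R\ \text{ or }\ |{\rm Im}\,z|<y_0\},$$
*and let $\mathcal N_M$ be the set of complex $s$ within distance $c_*(1+M)^{-2}$ of $[-1,1]$.*

*For each $s\in[-1,1]$, the function $z\mapsto\sigma(s/z)$ extends to a bounded holomorphic function on $\mathcal Z$. For each $M\ge0$ there is a bounded holomorphic function $\sigma_M$ on $\mathcal Z\times\mathcal N_M$ such that*
$$|\sigma(s/z)-\sigma_M(z,s)|\le C_M\,e^{-\frac12({\rm Re}\,z-1-\delta)M^2},\qquad z\in\mathcal Z,\ s\in[-1,1]. \tag{6}$$

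Below, $N$ is a large integer chosen in terms of $\delta$. Constants $C$ and $c$ depend only on $d$, $g$ and $\delta$, unless a subscript shows otherwise.

### Reduction to finitely many modes

Let $Q$ be a cube of side $L$, and let $V$ be continuous on $\bar Q$ with $|{\rm Im}\,V|<\pi/2$. By the Lax–Milgram theorem the equation $\nabla\cdot e^V({\bf n}+\nabla v)=0$ has a unique solution $v\in H^1_0(Q)$, which is holomorphic in $V$. Testing with $\bar v$ shows that
$$U(V)\equiv\frac1{|Q|}\int_Qe^V\,{\bf n}\cdot({\bf n}+\nabla v)=\frac1{|Q|}\int_Qe^V|{\bf n}+\nabla v|^2. \tag{7}$$
So $U$ is holomorphic, ${\rm Re}\,U>0$ and $U(0)=1$. For real $V$ it is the minimum of the Dirichlet energy, and $U\le|Q|^{-1}\int_Qe^V$.

For $\lambda<1$ we have $\langle U(\lambda\psi)\rangle\to\sigma(\lambda)$ as $L\to\infty$. Indeed, cutting off an admissible $\chi$ within unit distance of $\partial Q$ costs $O(\langle a\rangle/L)$, which bounds the upper limit by $\sigma$. Conversely, choose a near-minimizer in $C_c^\infty(Q)$ measurably from a long finite list containing $0$. Do this in every cube of a tiling and average over the position of the tiling. The result is an admissible $\chi$, and convexity gives $\sigma\le\langle U(\lambda\psi)\rangle$.

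Now expand the white noise in each unit cell $y\in\mathbb Z^d$ in products of Legendre polynomials, numbered $m=1,2,\dots$ in order of degree. This gives $\nabla\phi=\sum_j\xi_je_j({\bf x})$, with modes $j=(y,m)$ and independent standard Gaussian amplitudes. The normalization of $\phi$ says that
$$\sum_je_je_j^T=I. \tag{8}$$
Each basis polynomial is orthogonal to all polynomials of lower degree, and $g$ is a Schwartz function. Hence $|e_j({\bf x})|\le C_p\,m^{-p}(1+|{\bf x}-y|)^{-p}$ for every $p$.

For $j=(y,m)$ and $k=(y',m')$ put
$$r_j=m^{d+1},\qquad \ell_{jk}=\max(|y-y'|_\infty,m')^{d+1},\qquad \omega_j=m^{-2}(1+|{\bf x}-y|)^{-d-1}.$$
The rapid decay gives, uniformly in ${\bf x}$,
$$r_jr_k|e_j||e_k|\le C\,\ell_{jk}^{-1}\,\omega_j\omega_k,\qquad \sum_j\omega_j\le C. \tag{9}$$

For a finite set $J$ of modes define
$$\Psi({\bf x};\xi)=\tfrac12\sum_{j,k\in J}\xi_j\xi_k\,e_j\cdot e_k,\qquad u_s(\xi)=U(s\Psi),\qquad d\mu=\sqrt{z/2\pi}\;e^{-z\xi^2/2}d\xi .$$
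For real $\xi$ and $s\in[-1,1]$, (8) gives $0<u_s\le e^{|\xi|^2/2}$. Therefore $F(z,s)=\int u_s\,d\mu^{\otimes J}$ is holomorphic for ${\rm Re}\,z>1$.

For real $z>1$,
$$\lim_{L\to\infty}\lim_{J\uparrow}F(z,s)=\sigma(s/z). \tag{10}$$
The inner limit is justified because the mode sum converges uniformly on $Q$ almost surely, and the upper bound on $U$ is bounded in $L^p$ for some $p>1$.

### Positive functions

Call a function *positive* if it is holomorphic with positive real part. By the Schwarz–Pick lemma, such a function does not increase hyperbolic distance, where the right half plane carries the metric $|df|/{\rm Re}f$. Say that two values $f_0,f_1$ are *$H$-close* if their distance is at most $\log H$. Then
$${\rm Re}f_1\ge H^{-1}{\rm Re}f_0,\qquad |f_1-f_0|\le(H-1)\,{\rm Re}f_0,$$
and the factors $H$ multiply along a chain.

We use two cases. If $f$ is positive on the disc $|v|<A$, where $A>1$, then $f(0)$ and $f(1)$ are $(A+1)/(A-1)$-close. If $f$ is positive on the rectangle $-h<{\rm Re}\,v<l+h$, $|{\rm Im}\,v|<h$, then
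$$f(0)\text{ and }f(l)\text{ are }4e^{\pi l/2h}\text{-close}. \tag{11}$$
For the proof, map the rectangle by $e^{\pi v/2h}$ and put $A=e^{\pi l/2h}$. The image contains the disc with diameter $(\frac12,2A)$. In that disc the distance from $1$ to $A$ is $\log[(2A-1)^2/A]\le\log4A$.

### A single mode

For a symmetric set $I\subset\mathbb R$ put $\rho_If=\int_I(f-f(0))\,d\mu$. Define
$$\beta_jf=f(0)+\rho_{\{|\xi|<N^4r_j\}}f,\qquad D_j=\{|{\rm Re}\,\xi|<2N^4r_j,\ |{\rm Im}\,\xi|<N^{-5}r_j\}.$$

**Lemma 1.** *(a) Let ${\rm Re}\,z\ge1$, $0\le n<n'$ and $0<\eta\le1$. The interval $[n,n']$ can be deformed, within $n\le{\rm Re}\,\xi\le n'$ and $|{\rm Im}\,\xi|\le\eta$, to a contour on which*
$$\int|d\mu|\le C\eta^{-1}e^{-n^2{\rm Re}\,z/2}.$$

*(b) There are $R$ and $y_0$, depending on $N$, such that for all $z\in\mathcal Z$, all $j$ and all $f$ positive on $D_j$,*
$${\rm Re}\,\beta_jf\ge\theta\,{\rm Re}f(0),\qquad\theta=cN^{-5}.$$

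*Proof.* (a) If $|{\rm Im}\,z|\le2\,{\rm Re}\,z$, leave the interval in place. Otherwise follow $\xi=p\pm iy$ with $y=\min(p-n,\eta)$ and the sign opposite to that of ${\rm Im}\,z$, and return vertically to $n'$. Since $y\le p$ on this contour,
$${\rm Re}(z\xi^2)\ge p^2\,{\rm Re}\,z+\tfrac12|z|\,py. \tag{12}$$
Extract the factor $e^{-n^2{\rm Re}\,z/2}$. The sloping and vertical parts then contribute at most $C$, and the horizontal part at most $C/(\eta|z|^{1/2})$.

(b) Suppose $|{\rm Re}\,\xi|\le N^4r_j$ and $|{\rm Im}\,\xi|\le N^{-5}/2$. Every point of the segment from $0$ to $\xi$ is the centre of a disc of radius $N^{-5}/2$ in $D_j$. So $f(0)$ and $f(\xi)$ are $e^{4N^5|\xi|}$-close, and
$$|f(\xi)-f(0)|\le\big(e^{4N^5|\xi|}-1\big){\rm Re}f(0). \tag{13}$$
Integrate (13) along the contours of (a), with $n=0$ and $\eta=N^{-5}/2$, using (12) when the contour is deformed. This gives $|\beta_jf-f(0)|\le C_N|z|^{-1/2}{\rm Re}f(0)$, which settles the case $|z|>R$.

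For real $z\ge1$, $\beta_j$ is a probability measure. It gives mass at least $cN^{-5}$ to $|\xi|\le N^{-5}$, where ${\rm Re}f\ge e^{-4}{\rm Re}f(0)$. So the inequality holds there with $2\theta$ in place of $\theta$. Finally, (13) gives $|\partial_z\beta_jf|\le C_{N,R}{\rm Re}f(0)$ for $|z|\le R$ and ${\rm Re}\,z\ge1$. A small enough $y_0$ completes the proof. ∎

Write $\beta_Z=\prod_{j\in Z}\beta_j$. Applying (b) to one variable at a time shows that, for $f$ positive on $\prod_{j\in Z}D_j$,
$${\rm Re}\,\beta_Zf\ge\theta^{|Z|}{\rm Re}f(0). \tag{14}$$

## 4 Expansion in Large Fields

The phase of the conductivity is a product of the real and imaginary parts of the field. Near a large amplitude, therefore, the neighbouring modes can be moved only slightly off the real axis. We collect such modes into polymers.

### Defects and polymers

A *defect* $\gamma=(j,n)$ is a mode $j\in J$ together with an integer $n\ge N^2r_j$. It represents the range $n\le|\xi_j|<n+1$, and $\rho_\gamma$ denotes the corresponding functional $\rho_I$. The defect is *large* if $n\ge N^4r_j$. Its *zone* is
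$$Z_\gamma=\{k\in J:\ell_{jk}\le n\},$$
which contains $j$ and has at most $3^dn$ elements.

Put $\alpha_jf=f(0)+\rho_{\{|\xi|<N^2r_j\}}f$. The integral over $\xi_j$ is $\alpha_j+\sum_n\rho_{(j,n)}$, and omitting the large defects from this sum leaves $\beta_j$.

Expand the product over $j\in J$ into configurations of defects. In each configuration mark the large defects, and then repeatedly mark any defect whose mode lies in the zone of a marked one. Split the marked set into components connected by overlap of zones. A set $P$ of defects that arises as such a component is a *polymer*. Write
$$Z_P=\bigcup_{\gamma\in P}Z_\gamma,\qquad \|P\|^2=\sum_{\gamma\in P}n_\gamma^2 .$$
Every polymer contains a large defect, so $\|P\|\ge N^4$. Polymers are *compatible* if their zones are disjoint, and the possible marked sets are exactly the compatible families.

Given the marked set, the unmarked modes inside the zones carry no defect. Each mode outside the zones may carry any defect that is not large, or none. Summing over these choices gives the absolutely convergent expansion
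$$F(z,s)=\sum_{\mathcal F\ \rm compatible}\Big(\prod_{P\in\mathcal F}\tau_P\Big)\beta_{J\setminus Z_{\mathcal F}}\,u_s. \tag{15}$$
Here $Z_{\mathcal F}$ is the union of the zones. The functional $\tau_P$ applies $\rho_\gamma$ for each $\gamma\in P$, and $\alpha_k$ on the other modes of $Z_P$. Note that $\tau_P1=0$ and $\beta_j1=1$.

### The domain of positivity

For $k\in Z_P$, let $n_k^*$ be the largest $n_\gamma$ with $\gamma\in P$ and $k\in Z_\gamma$. Put
$$\eta_k=\frac1{N\max(N^4,n_k^*)},\qquad h_P=\frac{\pi(1-\delta/4)}{\|P\|^2}.$$
Let $T_P$ be the image of the rectangle
$$-h_P<{\rm Re}\,v<1+2/N+h_P,\qquad|{\rm Im}\,v|<h_P$$
under $t=\sqrt{v+N^{-2}}-N^{-1}$. The points $v=0$ and $v=1+2/N$ go to $t=0$ and $t=1$.

We have ${\rm Im}\,v=2({\rm Re}\,t+N^{-1})\,{\rm Im}\,t$. Also ${\rm Re}\,t+N^{-1}\ge1/2N$, because $h_P\le\pi N^{-8}$. Hence on $T_P$
$$|t|\le2,\qquad|{\rm Im}\,t|<Nh_P,\qquad|{\rm Re}\,t\;{\rm Im}\,t|<h_P/2. \tag{16}$$

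Let $D_P\subset\mathbb C^{Z_P}$ be the open set of points $tb+\zeta$ with $t\in T_P$ and with $b$ and $\zeta$ as follows. The vector $b$ is real and supported on the defect modes of $P$, with $|b_j|\le n+1$ for $(j,n)\in P$. The vector $\zeta$ satisfies $|{\rm Re}\,\zeta_k|<2N^2r_k$ and $|{\rm Im}\,\zeta_k|<2\eta_k$. For a compatible family put
$$\Omega_{\mathcal F}=\prod_{P\in\mathcal F}D_P\times\prod_{k\notin Z_{\mathcal F}}D_k .$$

**Lemma 2.** *For $N$ large, $|{\rm Im}\,\Psi|\le\frac\pi2(1-\delta/8)$ on every $\Omega_{\mathcal F}$, at every ${\bf x}$.*

*Proof.* Write $\xi=\sum_Pt_Pb_P+\zeta$, where $\zeta_k=\xi_k$ outside the zones. For every $k$ we have $|{\rm Re}\,\zeta_k|\le2N^4r_k$ and $|{\rm Im}\,\zeta_k|\le2N^{-5}r_k$. For a defect $\gamma=(j,n)\in P$, (16) gives $|t_Pb_j|\le Cn$ and
$$|{\rm Im}\,t_Pb_j|\le CN/\|P\|\le CN^{-3}.$$
Insert this decomposition in ${\rm Im}\,\Psi=\sum_{j,k}{\rm Re}\,\xi_j\,{\rm Im}\,\xi_k\;e_j\cdot e_k$. By (9), each of the following terms is at most $CN^{-1}\omega_j\omega_k$.

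1. ${\rm Re}\,\zeta_j$ with ${\rm Im}\,\zeta_k$. The product of the bounds is $CN^{-1}r_jr_k$.
2. ${\rm Re}\,t_Pb_j$ with ${\rm Im}\,\zeta_k$. If $k\in Z_\gamma$, then $|{\rm Im}\,\zeta_k|\le2/Nn$. Otherwise $\ell_{jk}>n$.
3. ${\rm Im}\,t_Pb_j$ with ${\rm Re}\,\zeta_k$. If $k\in Z_\gamma$, then $|{\rm Re}\,\zeta_k|\le2N^2r_k$. Otherwise $\ell_{jk}>N^2$.
4. ${\rm Re}\,t_Pb_j$ with ${\rm Im}\,t_{P'}b_k$, for $P'\ne P$. Here $k\notin Z_\gamma$, so $\ell_{jk}>n$.

Together these terms contribute $O(1/N)$.

What remains is $\sum_P{\rm Re}\,t_P\,{\rm Im}\,t_P\,|\sum_{j\in P}b_je_j|^2$, where $j\in P$ runs over the defect modes. By (16) its modulus is at most
$$\frac\pi2(1-\delta/4)(1+N^{-2})^2\sum_P\Big\|\sum_{j\in P}e_je_j^T\Big\| .$$
Each operator norm is at most $1$ by (8). It is also at most $E_P^2$, where $E_P=\sum_{j\in P}|e_j|$. Let $P_0$ maximize $E_P$. Defect modes of different polymers have $\ell_{jk}>N^2$, so (9) gives
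$$\sum_{P\ne P_0}E_P^2\le E_{P_0}\sum_{P\ne P_0}E_P\le CN^{-2}.$$
The sum of the norms is therefore at most $1+CN^{-2}$, and the lemma follows. ∎

### The weight of a polymer

**Lemma 3.** *For $N$ large, $z\in\mathcal Z$ and $f$ positive on $D_P\cup\prod_{k\in Z_P}D_k$,*
$$|\tau_Pf|\le e^{-\frac12({\rm Re}\,z-1-\delta/2)\|P\|^2}\;{\rm Re}\,\beta_{Z_P}f .$$

*Proof.* Deform the integral over each $\xi_k$ by Lemma 1(a), with width $\eta_k$, treating negative intervals by reflection. Then $\tau_P$ becomes a measure of total variation at most
$$e^{-\frac12\|P\|^2{\rm Re}\,z}\prod_{k\in Z_P}C/\eta_k .$$
It is carried by points $\xi=b+\zeta'+i\zeta''$, with $b$ as above and $\zeta',\zeta''$ real, $|\zeta'_k|\le N^2r_k$ and $|\zeta''_k|\le\eta_k$. We compare $f(\xi)$ with $f(0)$ in three steps.

First, $f(b+\zeta'+iv\zeta'')$ is positive for $|v|<2$. So $f(\xi)$ and $f(b+\zeta')$ are $3$-close.

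Second, $f(tb+\zeta')$ is positive for $t\in T_P$. By (11), $f(b+\zeta')$ and $f(\zeta')$ are $4e^{\pi(1+2/N)/2h_P}$-close.

Third, $v\zeta'\in\prod D_k$ for $v$ in the rectangle of (11) with $l=1$ and $h=N^{-7}$. So $f(\zeta')$ and $f(0)$ are $4e^{\pi N^7/2}$-close.

Now $N^7\le\|P\|^2/N$ and $(1-\delta/4)^{-1}\le1+\delta/3$. Combining the steps gives
$$|f(\xi)-f(0)|\le e^{\frac12(1+\delta/3+o(1))\|P\|^2}\,{\rm Re}f(0),$$
where $o(1)\to0$ as $N\to\infty$, uniformly in $P$ and $z$.

Since $\tau_Pf=\tau_P(f-f(0))$, it remains to use (14). Every defect has $n\ge N^2$, so $1/(\theta\eta_k)\le C(n_k^*)^5$ and
$$\prod_{k\in Z_P}\frac{C}{\theta\eta_k}\le\prod_{\gamma\in P}(Cn_\gamma^5)^{3^dn_\gamma}=e^{o(1)\|P\|^2}.$$
Multiplying the bounds proves the lemma. ∎

### Summing over polymers

Put $\nu_P=e^{-\delta\|P\|^2/8}$. We claim that, for $N$ large,
$$\sum_{P:\,k\in Z_P}\nu_P\le1\qquad\text{for every mode }k. \tag{17}$$
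Let $A_i$ be the supremum over $k$ of the corresponding sum over all connected sets of at most $i$ defects, so that $A_0=0$. From such a set remove a defect $\gamma$ whose zone contains $k$. The remaining components have disjoint zones, and each of these meets $Z_\gamma$. At most $3^dn$ defects of size $n$ have $k$ in their zone. Hence, if $A_{i-1}\le1$,
$$A_i\le\sum_{n\ge N^2}3^dn\,e^{-\delta n^2/8}(1+A_{i-1})^{3^dn}\le1 .$$
This proves (17).

We also have $|Z_P|\le3^d\|P\|^2/N^2$. So, for $N$ large,
$$\prod_{P'\ {\rm incompatible\ with}\ P}(1-\nu_{P'})\ge e^{-2|Z_P|}\ge2\nu_P. \tag{18}$$
We now fix $N$, and then $R$ and $y_0$.

Give the polymers complex weights satisfying
$$|w_P|\le2e^{\frac12({\rm Re}\,z-1-\delta)\|P\|^2}. \tag{19}$$
For a finite set $\Lambda$ of polymers, let $S_\Lambda u$ be the sum (15) restricted to $\mathcal F\subset\Lambda$, with $\tau_P$ replaced by $w_P\tau_P$ and $u_s$ by $u$. Then $S_\Lambda1=1$.

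**Lemma 4.** *Let $z\in\mathcal Z$, and let $u$ be positive on the union of the sets $\Omega_{\mathcal F}$ with $\mathcal F\subset\Lambda$. Then ${\rm Re}\,S_\Lambda u>0$, and for each $P\in\Lambda$*
$${\rm Re}\,S_\Lambda u\ge(1-\nu_P)\,{\rm Re}\,S_{\Lambda\setminus P}u. \tag{20}$$

*Proof.* We use induction on $|\Lambda|$, simultaneously for all $u$ and for all subsets of $J$ that contain the zones of $\Lambda$. For empty $\Lambda$ the claim follows from (14).

Given $P\in\Lambda$, let $\Lambda'$ consist of the polymers in $\Lambda$ compatible with $P$. Freeze the variables in $Z_P$ at any point of $D_P\cup\prod_{k\in Z_P}D_k$, and apply $S_{\Lambda'}$ to the other variables. By the induction hypothesis, the resulting function $f$ of the frozen variables is positive on this set. Moreover
$$S_\Lambda u=S_{\Lambda\setminus P}u+w_P\tau_Pf,\qquad\beta_{Z_P}f=S_{\Lambda'}u .$$
Lemma 3 and (19) give
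$$|w_P\tau_Pf|\le2\nu_P^2\,{\rm Re}\,S_{\Lambda'}u .$$
Pass from $\Lambda\setminus P$ to $\Lambda'$ by deleting one polymer at a time. The induction hypothesis (20), together with (18), gives
$${\rm Re}\,S_{\Lambda\setminus P}u\ge2\nu_P\,{\rm Re}\,S_{\Lambda'}u .$$
Hence $|w_P\tau_Pf|\le\nu_P\,{\rm Re}\,S_{\Lambda\setminus P}u$. This proves (20), and with it the positivity. ∎

### Proof of the Proposition

Let $F_M(z,s)$ be the sum (15) restricted to polymers with $\|P\|\le M$. On the corresponding sets $\Omega_{\mathcal F}$, (9) gives $|\Psi|\le C(N^4+M)^2$. By Lemma 2 and (7), $u_s$ is therefore positive there for all $s$ within distance $2c_*(1+M)^{-2}$ of $[-1,1]$, if $c_*$ is small enough.

By Lemma 4, $F_M$ is a positive function of $(z,s)$ for these $s$ and for $z\in\mathcal Z$. Also $F_M(z,0)=1$. The Schwarz–Pick lemma in the variable $s$ then gives
$$|F_M|\le C_M\quad\text{on }\mathcal Z\times\mathcal N_M,$$
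uniformly in $Q$ and $J$.

Next let $s\in[-1,1]$, and let $\Lambda$ be finite and contain all polymers with $\|P\|\le M$. Give these weight $1$, and give all the others a common weight $w$. By Lemmas 2 and 4, $S_\Lambda u_s$ is a positive function of $w$ on the disc
$$|w|<2e^{\frac12({\rm Re}\,z-1-\delta)M^2}.$$
At $w=0$ it equals $F_M$. Compare $w=1$ with $w=0$, and let $\Lambda$ exhaust the polymers. We obtain
$$|F-F_M|\le2C_M\,e^{-\frac12({\rm Re}\,z-1-\delta)M^2}. \tag{21}$$

Taking $M=0$ shows that $F$ is bounded on $\mathcal Z$, uniformly in $Q$ and $J$. Since $\mathcal Z$ is connected, Vitali's theorem extends both limits in (10) to all of $\mathcal Z$. By Montel's theorem we may take the same two limits of $F_M$ along subsequences. This defines $\sigma_M$, and (21) becomes (6). ∎

## 5 Summation of the Loop Expansion

Take $\delta=1$. Multiplication by $(1-s/z)^{d/2}$ shows that the Proposition also holds for $\kappa(s/z)$ on ${\rm Re}\,z>R$, with approximants $\kappa_M(z,s)$. For $t>0$, $s\in[-1,1]$ and $x>R$ define
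$$A(t,s)=\frac1{2\pi i}\int_{{\rm Re}\,z=x}e^{tz}\,\kappa(s/z)\,\frac{dz}{z^2}.$$
Define $A_M(t,s)$ in the same way from $\kappa_M$. Both integrals converge absolutely and are independent of $x$.

Letting $x\to\infty$ and using (6) shows that
$$A(t,s)=A_M(t,s)\qquad\text{for }t<M^2/2 .$$
Thus the larger polymers have no effect on a bounded part of the Borel plane. The right side is holomorphic in $s\in\mathcal N_M$.

Rescaling $z$ gives $A(t,rs)=A(rt,s)/r$ for $0<r\le1$. Hence $A(t,s)=t\,\mathcal A(st)$ for a single function $\mathcal A$ on the real line. Choose $t=M^2/4$ with $M\ge1$. Then $\mathcal A$ extends holomorphically to all points within distance $c_*/16$ of $[-M^2/4,M^2/4]$. As $M$ is arbitrary, $\mathcal A$ is holomorphic in a strip. So is
$$\tilde B(\tau)=\frac{d}{d\tau}\big(\tau\mathcal A(\tau)\big),$$
and $\partial_tA(t,s)=\tilde B(st)$.

The function $\kappa(s/z)/z$ lies in the Hardy space $H^2$ of the half plane ${\rm Re}\,z>R$. By the Paley–Wiener theorem it is the Laplace transform of a function $b$ with $e^{-Rt}b\in L^2(0,\infty)$. The primitive of $b$ is $A(\cdot,s)$, so $b(t)=\tilde B(st)$. Therefore
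$$\kappa(s/z)=z\int_0^\infty e^{-zt}\tilde B(st)\,dt,\qquad{\rm Re}\,z>R, \tag{22}$$
with absolute convergence. Watson's lemma and (5) give $\tilde B^{(n)}(0)=K_n$, so $\tilde B=B$. This proves (i) and (ii), with $\lambda_*=1/R$.

For (iii), the case $\lambda=0$ is immediate. Fix $0<|\lambda|<1$ and choose $\delta$ with $1+\delta<1/|\lambda|$. The Proposition gives analyticity of $\kappa$ at $\lambda$. It also shows that
$$G(w)=\kappa(\lambda/w)/w$$
is holomorphic near the ray $[1,\infty)$ and in a right half plane, where it is $O(1/|w|)$. By (22), $G$ is the Laplace transform of $B(\lambda t)$ for large ${\rm Re}\,w$. Parseval's formula gives, for large $x$,
$$\int_0^\infty e^{-t}t^{-\varepsilon t}B(\lambda t)\,dt=\frac1{2\pi i}\int_{{\rm Re}\,w=x}G(w)\,\Phi_\varepsilon(1-w)\,dw, \tag{23}$$
where $\Phi_\varepsilon(v)=\int_0^\infty e^{-vt}t^{-\varepsilon t}dt$ is entire.

In each closed sector inside $|\arg t|<\pi/2$, the factor $t^{-\varepsilon t}$ decays faster than any exponential, and it is bounded uniformly for $\varepsilon\le1$. Rotate the path in $\Phi_\varepsilon$ to $\arg t=-\frac12\arg v$. It follows that $|\Phi_\varepsilon(v)|\le C_\vartheta/|v|$ and $\Phi_\varepsilon(v)\to1/v$ in each sector $|\arg v|\le\vartheta<\pi$.

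Now push a thin finger of the contour in (23) along the real axis until it passes to the left of $w=1$. On the new contour $1-w$ stays in such a sector. By dominated convergence, (23) tends to
$$\frac1{2\pi i}\int\frac{G(w)}{1-w}\,dw=G(1)=\kappa(\lambda),$$
where we have closed the contour to the right. This proves (3) and completes the proof of the Theorem. ∎

## 6 Conclusions

The diagrams whose first four orders were computed in [2] determine the effective diffusivity exactly for $|\lambda|<1$. Their coefficients satisfy $|K_n|\le C^{n+1}n!$, and the Borel transform has no singularity on the real axis. Rare strong fields leave no remainder beyond the Borel sum. Formula (3) supplies a summation scheme that is valid up to $\lambda=1$, and analyticity rules out any earlier singularity at positive coupling.

The argument used only the quadratic form of the potential and the properties (8) and (9). It therefore applies equally to the potential $\phi^2/2$ of [3] in any dimension, with $\langle\phi^2\rangle=1$ and the prefactor $(1-\lambda)^{1/2}$ in (1).

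We have not determined whether the series diverges for $d\ge2$, and our constants are too crude to give a useful rate of convergence in (3). The range $\lambda\le-1$ is not covered. It would need an argument that distinguishes $d\ge2$ from $d=1$. Nor have we treated the Einstein relation, which was tested numerically in [2] and has been proved for bounded potentials with a finite range of dependence [15].
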